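\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Proof}{\noindent{\sc Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Item}[1]{\smallskip\noindent$#1$\;}
\newcommand{\Alt}{\mid\!\!\mid}
\newcommand{\spi}{S\pi}
\newcommand{\act}[1]{\xrightarrow{#1}}
\newcommand{\inst}[1]{\stackrel{#1}{\longmapsto}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\fn}{\mathit{fn}}
\newcommand{\nm}{\mathit{names}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tr}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pause}{\mathsf{pause}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Signals versus synchronous product}
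\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the SCCS/Meije model of synchrony, a step is a product of actions in
an abelian group. In the SL model, threads react to broadcast signals
until the instant ends. We determine when each model can be represented
in the other. SL and its name passing extension, the $\spi$-calculus,
have a translation into SCCS that takes one step per instant, maps
parallel composition to the product, and is fully abstract for the
bisimulation that observes programs once per instant. Two particles
suffice, and unguarded recursion is necessary. In the other direction,
every translation that preserves the product and the equivalence
confuses distinct actions, however many instants it spends on a step. A
fully abstract translation with one instant per step does exist if the
product may be translated by a context. The first result rests on a
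universality theorem: the parallel composition of any effective system
over an ordered synchronisation algebra is an instance of the SCCS
product.
\end{abstract}

\section{Introduction}
Two accounts of what it means for processes to proceed in lockstep go
back to the early 1980's. In Milner's SCCS \cite{Milner83} and in the
inter-definable calculus Meije of Austry and Boudol \cite{AB84}, an
instant is one transition. Each component contributes an element of a
free abelian group, and the system performs the product of these
elements. In {\sc Esterel} \cite{BG92} and in its relaxation SL
\cite{BS96}, an instant is a whole computation. Threads emit signals,
the signals wake up other threads, and time advances when nothing is
left to do. The first account has a simple algebraic theory. The second
is the one that programming languages have adopted.

Amadio extended SL with data and name mobility, obtaining the
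$\spi$-calculus \cite{Amadio07}. In the introduction of that paper he
points out that no strong result, positive or negative, was available on
representing either model in the other. We know of no later one. Recent
process algebraic treatments of {\sc Esterel} style programming add
clocks and priorities to CCS \cite{LM24,LMS26}, and so leave this
question aside.

Full abstraction alone would be a weak answer, since it can hold for
uninformative reasons \cite{GN16}. We ask for three properties at once:
an instant should correspond to a step, the equivalence should be
preserved and reflected, and parallel composition should be translated
as parallel composition. In SCCS the last requirement means that no
coordinator may be placed between the components, and at first sight it
looks unattainable. Emitting a signal twice is the same as emitting it
once, while a group has no idempotent but its unit. Two threads that wait
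for each other's signal must both stay silent, so it is not enough for
the components to guess the same set of signals. An instant of the
$\spi$-calculus may also involve an unbounded dialogue in which new
signals are created and exchanged.

We show that the three properties can nevertheless be obtained for the
whole $\spi$-calculus. We also determine what happens with guarded
recursion and in the opposite direction. The results are as follows.

\begin{center}
\begin{tabular}{lll}
Translation & Parallel composition & Exists\\\hline
$\spi$ into SCCS & preserved & yes (theorem \ref{thm-main})\\
SL into guarded SCCS & preserved & no (theorem \ref{thm-guarded})\\
SCCS into $\spi$ & preserved & no (theorem \ref{thm-sep})\\
SCCS into $\spi$ & translated by a context & yes (theorem \ref{thm-back})
\end{tabular}
\end{center}

\noindent
Thus each model can simulate the other, instant for instant, but the
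product is a strictly more expressive form of composition than the
sharing of signals.

The closest earlier result is de Simone's theorem \cite{deSimone85} that
SCCS/Meije defines all recursively enumerable (r.e.) transition systems
and a large class of operators. There an operator is represented by a
context. We use the first part of that theorem, and prove that a wide
class of parallel compositions, including those given by Winskel's
synchronisation algebras \cite{Winskel84}, can be represented by the bare
product. The idea of representing a commutative semigroup by sets of
vectors under addition is due to Trnkov\'a \cite{Trnkova75}, and was
extended to ordered semigroups by Ad\'amek and Koubek \cite{AK76}. We need
an effective variant in dimension two, which we prove directly. Holmer
\cite{Holmer93} interprets a broadcast calculus in SCCS; in that calculus
a step carries one message and has no internal causal structure. Our
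description of an instant by a sequence of inputs and outputs follows de
Boer and Palamidessi's semantics of concurrent constraint programming
\cite{BP91}. Theorem \ref{thm-sep} uses a cloning argument of a kind
familiar from broadcast networks \cite{DSZ10}. It goes in the opposite
direction to Ene and Muntean's result that, in an asynchronous setting,
broadcast cannot be reduced to point-to-point communication \cite{EM99}.

The reader is assumed to know the basics of bisimulation and of name
passing calculi. We take from \cite{Amadio07,AD07} the definition of the
$\spi$-calculus, but none of their characterisation theorems.

\section{The two calculi}

\subsection{SCCS}
{\em Actions} $\alpha$ are the elements of the free abelian group, with
unit $1$, generated by the {\em particles} $a,b,\ldots$ Terms are given by
\[
E ::= \vc{0} \Alt \alpha:E \Alt E+E \Alt E\times E \Alt E\backslash a
      \Alt E[f] \Alt X ,
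\]
where $f$ is a group morphism that moves finitely many particles and the
constants $X$ are defined by finitely many equations $X=E$. Transitions
are defined inductively. We have $\alpha:E\act{\alpha}E$, a sum has the
transitions of its summands, and a constant has those of its definition.
If $E\act{\alpha}E'$ and $F\act{\alpha'}F'$ then
\[
E\times F\act{\alpha\alpha'}E'\times F',\qquad
E[f]\act{f(\alpha)}E'[f],\qquad
E\backslash a\act{\alpha}E'\backslash a ,
\]
the last one provided $a$ has exponent zero in $\alpha$. Strong
bisimilarity, written $\sim$ in any transition system, is a congruence
\cite{Milner83}. We set $\one=1:\one$. A {\em static context} is built
from a hole by product, restriction, and morphisms. A term is {\em
guarded} if in its equations every constant on a right hand side is under
a prefix. A guarded term and its derivatives have finitely many
transitions each.

\subsection{The $\spi$-calculus}
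{\em Values} $v$ are first-order terms over constructors and signal
names. Programs are
\[
P ::= 0 \Alt A(\vc{m}) \Alt \ol{s}m \Alt s(x).P,K \Alt [s_1=s_2]P_1,P_2
\Alt [m\unrhd p]P_1,P_2 \Alt \nu s\,P \Alt P_1\mid P_2 ,
\]
where $m$ is an expression and $p$ a pattern. A continuation $K$ is a call
whose arguments may contain dereferenced signals $!s$. Each identifier
has an equation $A(\vc{x})=P$ whose free variables, names included, are
among $\vc{x}$. A program depends on finitely many equations, and
programs are effectively enumerated together with them. Programs are
typed as in \cite{Amadio07}, and all renamings preserve types.

A signal that can only carry the constant $*$ is {\em pure}; we then write
$\ol{s}$ and $s.P,K$. SL is the fragment where all signals are pure. An
omitted continuation is a call to $0$. We use the derived operators of
\cite{Amadio07}: the loop $\Omega$, the internal choice $\oplus$, and
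$\pause.K=\nu s\,(s.0,K)$. Programs are taken up to the usual structural
laws $\equiv$ for $\mid$, $0$, and $\nu$.

An {\em event} $e$ is an emission $\ol{s}v$, with {\em subject} $s$. A {\em
configuration} $(T,\Sigma)$ consists of a multiset of programs, called
threads, and a finite set of events, called the store. A {\em step} acts
on one thread. It may discard $0$, split a parallel composition, unfold a
call, resolve a matching, move an emission to the store, or do one of the
following:
\[
\begin{array}{ll}
\nu s\,P \ \to\ [u/s]P &\mbox{where the name $u$ is fresh ($u$ is {\em allocated})},\\
s(x).P,K \ \to\ [v/x]P &\mbox{where $\ol{s}v\in\Sigma$ (the event is {\em read}, and stays in $\Sigma$)}.
\end{array}
\]
Adding events to the store never disables a step. A configuration is {\em
suspended} if it has no step, so that all its threads have the shape
$s(x).P,K$ with no event on $s$. A {\em listing} $V$ of $\Sigma$ gives for
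each signal $s$ a list $V(s)$ of the values emitted on $s$, in any order
and without repetition. For a suspended configuration, $\nxt(T,V)$ is the
parallel composition of the programs $V(K)$, where $K$ ranges over the
continuations of the threads and $V(K)$ is $K$ with $V(s)$ in place of
each $!s$. This is the semantics of \cite{Amadio07}, with name generations
lifted to the top at the end of the instant as in \cite{AD07}.

\subsection{Instants}
Suppose that $(\{P\},\emptyset)$ reaches a suspended $(T,\Sigma)$, and let
$W$ be a listing of $\Sigma$. The {\em public} names form the least set that
contains all names not allocated in this computation and contains the
names of $v$ whenever it contains $s$ and $\ol{s}v\in\Sigma$. Let $\vc{u}$
be the allocated names that are public, $\vc{h}$ the other allocated
names, and $V$ the restriction of $W$ to public signals. We write
\[
P\inst{\nu\vc{u}\,V}\nu\vc{h}\ \nxt(T,W)
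\]
and call this an {\em instant} of $P$. Its label is what the environment
can collect when the instant is over.

\begin{definition}[instant bisimulation]
A symmetric relation $\mathcal{R}$ on programs is an instant bisimulation
if $P\,\mathcal{R}\,Q$ implies:

\Item{(I1)} If $P\inst{\nu\vc{u}\,V}P'$ and no name of $\vc{u}$ is free in
$Q$, then $Q\inst{\nu\vc{u}\,V}Q'$ for some $Q'$ with $P'\,\mathcal{R}\,Q'$.

\Item{(I2)} $(P\mid R)\,\mathcal{R}\,(Q\mid R)$ and
$(\nu s\,P)\,\mathcal{R}\,(\nu s\,Q)$ for all $R$ and $s$.

\smallskip\noindent
The largest instant bisimulation is written $\simeq$.
\end{definition}

The relation $\simeq$ observes suspended programs only, an option
mentioned in \cite[section 3]{Amadio07}. It is the appropriate one when
an instant is to become an atomic step. The contextual bisimulation
$\approx_C$ of that paper also observes the order in which choices are
resolved inside an instant. Our negative results hold for both
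equivalences, and to cover them together we use a coarser one.

\begin{definition}[testing]
A program passes on the signal $\omega$ if it has a finite sequence of
instants, the last of which lists a value on the free signal $\omega$. We
write $P\doteq Q$ if, for all $R$ and $\omega$, the program $P\mid R$ passes
on $\omega$ exactly when $Q\mid R$ does.
\end{definition}

This is an equivalence preserved by parallel composition, and it contains
$\simeq$. It also contains $\approx_C$ and the two variants of $\approx_C$
considered in \cite{Amadio07}. Indeed, by definition these relations are
preserved by parallel composition, match internal steps and ends of
instants, and preserve the signals on which a suspended program emits.

\subsection{Traces}\label{sec-traces}
We now let the environment take part in an instant. Partition the names
into sets $N_0,N_1,\ldots$ and $N_\infty$, each containing infinitely many
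names of each signal type, in an effective way. The names of $N_\infty$ are
{\em private}. At {\em level} $n$, the names of $N_0\cup\cdots\cup N_n$ are
{\em old} and those of $N_{n+1}$ are {\em new}. A program has level $n$ if its
free names are old. Up to renaming, every program has level $0$.

A {\em trace} $t$ of level $n$ consists of a listing $V$ over old and new
names and an enumeration $e_1,\ldots,e_m$, without repetition, of its
events. Each event is declared to be an {\em input} or an {\em output}. The
subject of an output must be old or occur in an earlier event. The {\em
items} of $V$ are its events and the new names occurring in it. The {\em
position} of a new name is that of the first event containing it, and the
name counts as an input or an output as that event does. The new names
that are outputs are {\em owned} by $t$.

\begin{definition}\label{def-run}
Let $P$ and $t$ have level $n$. A run of $P$ for $t$ is a finite sequence
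of steps from $(\{P\},\emptyset)$, interleaved with one checkpoint for each
of $e_1,\ldots,e_m$, in this order, such that:

\Item{(1)} At its checkpoint, an input is added to the store and an output
already belongs to the store.

\Item{(2)} The allocated names are distinct, and each is private or owned
by $t$.

\Item{(3)} The last configuration $(T,\Sigma)$ is suspended, and $\Sigma$ has
a listing $W$ that agrees with $V$ on all non-private signals.

\smallskip\noindent
We then write $P\act{t}\nu\vc{h}\ \nxt(T,W)$, where $\vc{h}$ are the
allocated private names.
\end{definition}

The residual has level $n+1$. An owned name first appears in an output, so
it is allocated before any input mentions it. Hence condition (2) does
guarantee freshness. The instants of $P$ with $\vc{u}$ in $N_{n+1}$ are
exactly its transitions by traces without inputs: put all checkpoints at
the end, in an order in which the events become public. A {\em history} of
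a program of level $0$ is a sequence of traces that it can perform in
succession.

\section{Representation and separation theorems}
Our main result represents signals by the product.

\begin{theorem}\label{thm-main}
There are computable translations $\sem{\cdot}_n$ from programs of level $n$
to SCCS terms whose actions involve only two particles, and a computable
injection $t\mapsto x_t$ from traces to actions, such that:

\Item{(1)} $\sem{P\mid Q}_n=\sem{P}_n\times\sem{Q}_n$. The terms
$\sem{\nu s\,P}_n$ and, for a pure signal $s$, $\sem{s.P,K}_n$ are obtained by
placing $\sem{P}_n$ in a static context that depends only on $n$, on the
operator, and on $\fn(P)$.

\Item{(2)} $P\simeq Q$ if and only if $\sem{P}_n\sim\sem{Q}_n$.

\Item{(3)} If $P\act{t}P'$ then $\sem{P}_n\act{x_t}E$ for some
$E\sim\sem{P'}_{n+1}$. Every transition of $\sem{P}_n$ with action $x_t$ arises
in this way.
\end{theorem}

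Contexts that depend on free names are standard in this subject
\cite{Gorla10}. Property (1) covers the static contexts of the
$\spi$-calculus and the operators of SL, with calls treated as constants.
It cannot be extended to the reception of names, because that operator
does not preserve $\simeq$. For instance, $[s=s']\ol{s'},0$ and $[s=s']0,0$ are
equivalent when $s\neq s'$, but not under a prefix that binds $s$. The term
$\sem{P}_n$ also performs actions other than the $x_t$. One fixed context can
filter these out (remark \ref{rmk-filter}).

The translation uses unguarded recursion. This cannot be avoided, even
for a program that consists of a single emission.

\begin{theorem}\label{thm-guarded}
Let $\sem{\cdot}$ map SL programs to guarded SCCS terms. Suppose that
$\sem{P\mid Q}\sim\sem{P}\times\sem{Q}$ and that $\sem{\cdot}$ respects the law
$\ol{s}\mid\ol{s}=\ol{s}$ up to $\sim$. Then $\sem{\ol{s}}$ and its derivatives
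perform no action other than $1$. Hence, for any signals $s$ and $s'$, one
of $\sem{\ol{s}}$ and $\sem{\ol{s'}}$ has all the action sequences of the other.
\end{theorem}

The law holds for $\simeq$ and for $\approx_C$. Static contexts preserve
inclusion of action sequences, so no static context can report an
emission on $s$ just for the first term and one on $s'$ just for the
second.

For the opposite direction, let $Y=a:Y$. The terms $Y$ and $\one$ are easy to
tell apart: $Y\backslash a$ is stuck, whereas $\one\backslash a$ runs forever.

\begin{theorem}\label{thm-sep}
Let $\sem{\cdot}$ be any map from guarded SCCS terms to programs of level $0$
such that $\sem{E\times F}\doteq\sem{E}\mid\sem{F}$, and such that $E\sim F$ implies
$\sem{E}\doteq\sem{F}$. Let $R$ be any program of level $0$. If one of
$\sem{Y}\mid R$ and $\sem{\one}\mid R$ has the history $t_1\cdots t_{k+2}$, then the
other has the history $t_1\cdots t_k$.
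\end{theorem}

So the two translations give the same observations in every environment,
as long as time goes on. The theorem assumes no relation between steps
and instants, no computability, and nothing about the other operators.
The obstruction disappears once a coordinator is allowed.

\begin{theorem}\label{thm-back}
There is a computable translation $\tr{\cdot}_s$ from SCCS terms to programs
with at most the free signal $s$, in which each operator is translated by
a context, such that:

\Item{(1)} The instants of $\tr{E}_s$ correspond to the transitions
$E\act{\alpha}E'$. Such an instant emits just the code of $\alpha$ on $s$, and
its residual is $\tr{E'}_s$ up to the unfolding of calls.

\Item{(2)} $E\sim F$ if and only if $\tr{E}_s\simeq\tr{F}_s$.
\end{theorem}

Theorem \ref{thm-main} is proved in sections \ref{sec-univ} to
\ref{sec-cxt}, theorems \ref{thm-guarded} and \ref{thm-sep} in section
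\ref{sec-sep}, and theorem \ref{thm-back} in section \ref{sec-back}.

\section{Universality of the product}\label{sec-univ}
This section does not mention signals. We start with de Simone's
definability result \cite{deSimone85}, in the form we need and with a
short proof.

\begin{proposition}[definability]\label{prop-def}
Consider an r.e.\ transition system whose states are natural numbers and
whose actions involve finitely many particles. From a state one can
compute an SCCS term bisimilar to it.
\end{proposition}
\Proof
First let $B$ be an r.e.\ set of actions over finitely many particles. We
build a term $G_B$ whose initial actions form $B$ and whose residuals are
bisimilar to $\one$.

Consider non-deterministic machines with finitely many integer registers.
They can add a constant vector, test that a register is zero, and accept
when all registers are zero. They can also check that a register is
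non-negative: move it by unit decrements to an empty auxiliary register,
test it for zero, and move it back in the same way. They therefore
simulate counter machines \cite{Minsky67}, and one of them accepts exactly
the exponent vectors of $B$, its auxiliary registers being initially zero.

Regard registers as particles and vectors as actions. For a control state
$i$, let $X_i$ be the sum of the following terms, one per instruction at $i$:
\[
(\alpha^{-1}:\one)\times X_j\ \ \mbox{(add $\alpha$, go to $j$)},\qquad
X_j\backslash r\ \ \mbox{(test $r$, go to $j$)},\qquad
\one\ \ \mbox{(accept)}.
\]
Derivations of transitions of $X_i$ with action $\alpha$ correspond to
accepting computations from $(i,\alpha)$. All residuals are bisimilar to
$\one$. We obtain $G_B$ from the initial state by restricting the auxiliary
registers.

Now take fresh particles $c,d$, let
$B=\{c^{i}\alpha d^{-j}\mid i\act{\alpha}j\}$, and define
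\[
G=G_B\times(1:G),\qquad M=1:M+(d:c^{-1}:\one)\times M .
\]
Up to $\sim$, the term $G$ performs any action of $B$ and stays $G$. The term
$M$ performs any $d^{j}$ with $j\geq0$ and becomes $(c^{-j}:\one)\times M$. So
state $i$ is bisimilar to
$((c^{-i}:\one)\times M\times G)\backslash c\backslash d$. \qed

\begin{definition}\label{def-system}
An ordered synchronisation algebra is a decidable set $L$ with a decidable
partial order, a computable product that is associative, commutative, and
monotone, and a least element $\bot$ such that $\bot\ell=\bot$ for all $\ell$.

An effective system over $L$ has a decidable set of states, possibly taken
up to an r.e.\ equivalence, a computable operation $\parallel$ on states, and
an r.e.\ transition relation labelled by $L$, such that:

\Item{(A0)} $p\act{\bot}p'$ for all states $p,p'$.

\Item{(A1)} If $p\act{m}p'$ and $\ell\leq m$ then $p\act{\ell}p'$.

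\Item{(A2)} If $p\act{\ell}p'$ and $q\act{m}q'$ then
$p\parallel q\act{\ell m}p'\parallel q'$.

\Item{(A3)} If $p\parallel q\act{k}r$ then there are transitions
$p\act{\ell}p'$ and $q\act{m}q'$ with $k\leq\ell m$ and $r=p'\parallel q'$.
\end{definition}

The label $\bot$ stands for a failed synchronisation. By $(A0)$ it has no
effect on bisimilarity. The order allows a composite system to forget part
of the agreement between its components.

We identify the action $a^ib^j$ with the real number $i+j\sqrt2$. The actions
over $a,b$ then form a dense additive subgroup $\Gamma$ of the reals, with a
decidable order.

\begin{proposition}[coding of labels]\label{prop-code}
For every ordered synchronisation algebra $L$ there are an r.e.\ set
$D\subseteq\Gamma$, closed under addition, and a computable surjection
$\phi:D\to L$ such that:

\Item{(1)} $\phi(x+y)\leq\phi(x)\phi(y)$ for all $x,y\in D$.

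\Item{(2)} If $\phi(x)\leq\ell m$, then $x=y+z$ for some $y,z\in D$ with
$\phi(y)\leq\ell$ and $\phi(z)\leq m$.
\end{proposition}
\Proof
Every $x>1$ in $\Gamma$ is put in $D$, with $\phi(x)=\bot$. The rest of $D$ is the
union of an increasing sequence of finite sets $F\subseteq\Gamma\cap(0,1]$, each
satisfying:
\begin{equation}\label{eq-stage}
x,y\in F\mbox{ and }x+y\leq1\quad\mbox{imply}\quad
x+y\in F\mbox{ and }\phi(x+y)\leq\phi(x)\phi(y).
\end{equation}
Since $\bot$ is least, this gives closure under addition and (1). We start
with $F=\{1\}$ and $\phi(1)=\bot$. In the calculations we adjoin a unit to $L$
and take it as the value of $\phi(0)$ and of empty products.

A {\em task} is a triple $(x,\ell,m)$ with $x\in F$ and $\phi(x)\leq\ell m$. To
perform it, we choose $y\in\Gamma$ with $x/3<y<2x/3$ and set $z=x-y$. For
$d\in F\cup\{0\}$ and $i\in\Z$, define
\[
\langle d,i\rangle=d+iy,\ \ \lambda_i=\ell^{\,i}\quad(i\geq0),\qquad
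\langle d,i\rangle=d+|i|z,\ \ \lambda_i=m^{|i|}\quad(i<0).
\]
If $\langle d,i\rangle\leq1$ then $|i|<3/x$, so only finitely many pairs matter. As
a function of $y$, the number $\langle d,i\rangle$ is affine with slope $i$, and
distinct pairs give distinct functions. By density we can therefore find,
effectively, a $y$ for which these finitely many numbers are distinct. Let
$F'$ consist of those that lie in $(0,1]$, and put
\[
\phi(\langle d,i\rangle)=\phi(d)\lambda_i .
\]
This extends $\phi$ on $F$, and gives $\phi(y)=\ell$ and $\phi(z)=m$.

We check (\ref{eq-stage}) for $F'$. Let $k=\min(|i|,|j|)$ if $i$ and $j$ have
opposite signs, and $k=0$ otherwise. Then
\[
\langle d,i\rangle+\langle d',j\rangle=\langle d+d'+kx,\ i+j\rangle .
\]
If this sum is at most $1$, then $d+d'+kx\in F\cup\{0\}$ by (\ref{eq-stage}) for
$F$. So the sum is in $F'$, and its label is at most
\[
\phi(d)\phi(d')\phi(x)^k\lambda_{i+j}\ \leq\
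\phi(d)\phi(d')(\ell m)^k\lambda_{i+j}\ =\ \phi(d)\lambda_i\,\phi(d')\lambda_j .
\]

We schedule the tasks so that each one is eventually performed. This gives
(2) for $x\leq1$. The tasks $(1,\ell,\ell)$ make $\phi$ surjective. The tasks
$(x,\bot,\bot)$ produce arbitrarily small elements $\delta$ with label $\bot$. An
element $x>1$ splits as $\delta+(x-\delta)$ with $x-\delta>1$, which gives (2) in the
remaining case. \qed

\begin{theorem}[universality]\label{thm-univ}
For every effective system there is a computable map $h$ from states to
SCCS terms, with actions in $D$, such that:

\Item{(1)} Up to $\sim$ on residuals, the transitions of $h(p)$ are the
transitions $h(p)\act{x}h(p')$ with $p\act{\phi(x)}p'$.

\Item{(2)} $h(p\parallel q)\sim h(p)\times h(q)$.

\Item{(3)} $h(p)\sim h(q)$ if and only if $p\sim q$.
\end{theorem}
\Proof
\Item{(1)} This describes an r.e.\ transition system, and proposition
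\ref{prop-def} provides $h$.

\Item{(2)} We show that the pairs $(h(p)\times h(q),\,h(p\parallel q))$ form a
bisimulation up to $\sim$. Suppose $p\act{\phi(y)}p'$ and $q\act{\phi(z)}q'$. By
$(A2)$, proposition \ref{prop-code}(1), and $(A1)$, we have
$p\parallel q\act{\phi(y+z)}p'\parallel q'$.

Conversely, suppose $p\parallel q\act{\phi(x)}r$. By $(A3)$ we have
$p\act{\ell}p'$ and $q\act{m}q'$ with $\phi(x)\leq\ell m$ and $r=p'\parallel q'$. Split
$x=y+z$ by proposition \ref{prop-code}(2). By $(A1)$, $p\act{\phi(y)}p'$ and
$q\act{\phi(z)}q'$. So the product performs $x$ and reaches
$h(p')\times h(q')$, up to $\sim$.

\Item{(3)} This follows from (1) and the surjectivity of $\phi$. \qed

\begin{remark}
A synchronisation algebra in Winskel's sense \cite{Winskel84} is the case
where labels other than $\bot$ are pairwise incomparable. For CCS, add an
idle label, which is the unit and labels a loop at each state. Set
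$a\ol{a}=\tau$, let all other products of non-idle labels be $\bot$, and
identify $p\mid0$ with $p$. Theorem \ref{thm-univ} then embeds CCS in SCCS,
fully abstractly for strong bisimilarity, with $\mid$ translated as $\times$.
\end{remark}

\section{An algebra of instants}\label{sec-alg}
Traces do not compose functionally, since two traces can be merged in
several ways. We remove this ambiguity by dating events on a dense time
line inside the instant.

A {\em mark} is a {\em promise} $r^+$ or an {\em assumption} $r^-$, where the {\em
date} $r$ is rational. The promise says `I provide this item before $r$'.
The assumption says `I may need this item from the environment, but only
after $r$'. A mark {\em precedes} another if its date is smaller, and $r^+$
precedes $r^-$. The product of two marks is the one that comes first, so an
assumption is discharged only by a promise that is due in time. Marks are
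also totally ordered by strength:
\[
r^-\leq r'^-\mbox{ if }r\leq r',\qquad
r^-\leq r'^+\mbox{ always},\qquad
r^+\leq r'^+\mbox{ if }r\geq r'.
\]
This is essentially the Sugihara chain of relevance logic \cite{Dunn70}.

\begin{definition}[labels]
A label is $\bot$ or a triple $(n,V,w)$, where $V$ is a listing over the old
and new names of level $n$ and $w$ assigns a mark to each item of $V$.

We set $(n,V,w)\leq(n,V,w')$ if $w\leq w'$ pointwise and the two labels promise
the same names. The label $\bot$ is least.

The product of $(n,V,w_1)$ and $(n,V,w_2)$ is $(n,V,w_1w_2)$, computed pointwise,
provided that every name promised by one factor is assumed by the other
and is promised by $w_1w_2$. All other products are $\bot$.
\end{definition}

The proviso says that a new name has at most one creator, and that nobody
relies on the name before the creator has disclosed it.

\begin{proposition}\label{prop-alg}
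Labels form an ordered synchronisation algebra. If $\ell$ promises no name
then $\ell\ell=\ell$.
\end{proposition}
\Proof
The product of marks is a minimum for precedence, so it is associative,
commutative, and idempotent. Multiplication by a mark $\mu$ fixes the marks
that precede $\mu$ and sends the others to $\mu$. These others, $\mu$ included,
form an interval for $\leq$. Hence the product of marks is monotone.

In any bracketing, a product of three labels other than $\bot$ differs from
$\bot$ exactly when they share $n$ and $V$ and each new name has at most one
promise, which precedes its other marks. This gives associativity.
Strengthening a label moves its promises on names earlier and its
assumptions on names later. This preserves the proviso and gives
monotonicity. The last claim is immediate. \qed

\begin{definition}\label{def-fit}
A timing of a trace assigns strictly increasing rationals to its positions,
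and so a time $\theta(z)$ to each item $z$. A trace $t$ of level $n$ with listing
$V$ fits $(n,V,w)$ if it has a timing such that, for every item $z$:

\Item{(F1)} If $w(z)=r^+$ then $z$ is an output and $\theta(z)<r$.

\Item{(F2)} If $z$ is an input then $w(z)=r^-$ for some $r<\theta(z)$.

\Item{(F3)} If $z$ is an owned name then $w(z)$ is a promise.
\end{definition}

The states of our system are the pairs $(n,P)$ with $P$ of level $n$, up to
$\equiv$, and an extra state $\dagger$. We set $(n,P)\parallel(n,Q)=(n,P\mid Q)$, and
all other compositions are $\dagger$. The transitions are those required by
$(A0)$, together with
\[
(n,P)\act{\ell}(n+1,P')\quad\mbox{whenever $P\act{t}P'$ for some $t$ that fits $\ell$.}
\]
They are clearly r.e. For a trace $t$, let $\ell_t$ be the label that marks each
item in position $j$ with $j^+$ if it is an output and with $j^-$ if it is an
input.

\begin{proposition}[traces as labels]\label{prop-canon}
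$(n,P)\act{\ell_t}(n+1,P')$ if and only if $P\act{t}P'$.
\end{proposition}
\Proof
The trace $t$ fits $\ell_t$: give position $j$ the time $j-1/3$ if it holds an
output and $j+1/3$ otherwise.

Conversely, take a run for a trace $t'$ that fits $\ell_t$. The two traces own
the same names. Give the steps increasing non-integer times, consistent
with the timing of $t'$. Delete the checkpoints of $t'$ and put the $j$-th
checkpoint of $t$ at time $j$. By $(F2)$, each input of $t'$ is an input of $t$
and is now added earlier, so all steps remain possible. By $(F1)$, each output
of $t$ is in the store at its checkpoint. The final configuration is
unchanged. \qed

\begin{proposition}[composition and decomposition]\label{prop-system}
The states and transitions above form an effective system.
\end{proposition}
\Proof
$(A0)$ holds by definition. For $(A1)$, if $\bot\neq\ell\leq m$, then a timing that
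makes $t$ fit $m$ also makes it fit $\ell$. Every state is a composition, so
$(A2)$ and $(A3)$ are immediate when the label of the composite is $\bot$. We
consider the other cases.

\Item{(A2)} Let $P_i\act{t_i}P'_i$ for $i=1,2$, where $t_i$ fits
$\ell_i=(n,V,w_i)$ with timing $\theta_i$, and let $\ell_1\ell_2=(n,V,w)$. The
constraints on timings are strict, so we may assume that $\theta_1$ and $\theta_2$
have no value in common. We may also assume that the two runs use disjoint
private names.

Define $t$ by listing each event at the earlier of its two times, as an
input or an output according to the trace that supplies this time. The same
description then holds for the new names. The trace $t$ is well formed: the
subject of an output taken from $t_i$ is old or occurs earlier in $t_i$, and in
the second case it occurs earlier in $t$. We check that $t$ fits $\ell_1\ell_2$
with the resulting timing $\theta$.

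For $(F2)$, let $z$ be an input of $t$, taken from $t_1$ say. Then $w_1(z)=r^-$ with
$r<\theta(z)$. If $w_2(z)=r'^+$, then $r<\theta_1(z)<\theta_2(z)<r'$. So in all cases $w(z)$
is an assumption with date at most $r$.

For $(F1)$, let $w(z)=r^+$. Then $z$ is not an input, by what we have just shown.
Also $w_i(z)=r^+$ for some $i$, so $\theta(z)\leq\theta_i(z)<r$.

For $(F3)$, a name owned by $t$ is owned by some $t_i$. It is thus promised by
$\ell_i$, and by $\ell_1\ell_2$ because of the proviso. The proviso and $(F1)$ also show
that a name owned by some $t_i$ is owned by $t$, and not by the other trace.

Interleave the two runs according to the times of their checkpoints, keeping
only the earlier checkpoint of each event. At every moment the combined store
is the union of the two stores, since an event is already in this union at
its later checkpoint. So all steps and output checkpoints remain valid. The
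allocated names are distinct, and private or owned by $t$. At the end the two
stores agree on non-private signals and involve disjoint private ones. Hence
the combined configuration is suspended, and the two listings combine to give
the residual $P'_1\mid P'_2$.

\Item{(A3)} Take a run of $P_1\mid P_2$ for a trace $t$ that fits $k=(n,V,w)$ with
timing $\theta$. At a given moment, call an event {\em listed} if its checkpoint is
past. Call a name {\em known} if it is old or occurs in a listed event.

We first make the run {\em eager}. After each step or checkpoint, we repeatedly
list, as an output, any unlisted event of the store whose subject is known,
and we delete its later checkpoint. Such an event belongs to $V$ by
definition \ref{def-run}(3). The new checkpoints receive times just before
that of the next original one. No item is now later than before, outputs
remain outputs, and the remaining inputs keep their times. A new name that is
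not owned occurs nowhere in the configuration before the input that
introduces it, so this input remains its first occurrence. Hence the owned
names are the same and the new trace still fits $k$. We keep the notation
$t,\theta$ for it.

Give the colour $i$ to the threads that descend from $P_i$, and to the steps,
emissions, and allocations they perform. We claim:

\begin{quote}
$(*)$ An unknown name that occurs in a thread of colour $i$, or in an event
emitted with colour $i$, was allocated with colour $i$. A thread of colour $i$
reads only events that are listed or were emitted with colour $i$.
\end{quote}

\noindent
We argue by induction along the run. The only step to consider is one where a
thread of colour $i$ reads $\ol{s}v$. If $s$ is known then the event is listed, by
eagerness, and all its names are known. Otherwise $s$ was allocated with colour
$i$. The event is then not an input, so a thread emitted it, and by induction
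this thread had colour $i$. The unknown names of $v$ were thus allocated with
colour $i$. This proves $(*)$.

Let $t_i$ have the same listing and enumeration as $t$. Its outputs are those
outputs of $t$ that were first emitted with colour $i$, and its other events are
inputs. By $(*)$, the names owned by $t_i$ are exactly the non-private names
allocated with colour $i$. By $(*)$ again, the steps of colour $i$ together with
the checkpoints are a valid computation of $P_i$. Its final store consists of
the events of $V$ and the events emitted with colour $i$. This is part of the
final store of the whole run, so the configuration is suspended. Private names
are never known, so no private name is shared between the colours. Therefore
$P_i\act{t_i}P'_i$, and the residual of the whole run is $P'_1\mid P'_2$ up to $\equiv$.

Take a small rational $\delta>0$. Let $\ell_i$ mark each item $z$ with
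$(\theta(z)+\delta)^+$ if $z$ is an output of $t_i$, and with $(\theta(z)+\delta)^-$ otherwise.
Then $t_i$ fits $\ell_i$: keep the times of its outputs and delay its inputs by
$2\delta$. Each output of $t$ is an output of exactly one $t_i$. So $\ell_1\ell_2\neq\bot$,
and this product marks the outputs of $t$ with $(\theta(z)+\delta)^+$ and its inputs
with $(\theta(z)+\delta)^-$. For $\delta$ small enough, $(F1)$--$(F3)$ give
$k\leq\ell_1\ell_2$. \qed

From now on, $\phi$ and $h$ are the maps that section \ref{sec-univ} provides for
this system.

\section{Contexts and full abstraction}\label{sec-cxt}

\subsection{Operators as transducers}
A context for name generation must remember which names are hidden and how it
has renamed the others. A {\em mask} $c=(n,X,\beta)$ consists of a finite set $X$ of
old names and a partial injection $\beta$ from $X$ to old names. For a program $P$
with $\fn(P)\subseteq X$, put
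\[
c(P)=\beta(\nu H\,P),\qquad\mbox{where }H=X\setminus\mathit{dom}(\beta).
\]
Name generation is the case where $H=\{s\}$ and $\beta$ is the identity.

Let $t,t'$ be traces of level $n$ and let $Z=\mathit{ran}(\beta)\cup\nm(t')$. We have
a {\em rule} $c\act{t/t'}c'$ when there is an injection $\gamma$ on $Z$, extending
$\beta^{-1}$, such that:

\Item{(M1)} Outside $\mathit{ran}(\beta)$, $\gamma$ sends old names to old names not in
$X$, and new names to new names, except that a name owned by $t'$ may be sent into
$H$.

\Item{(M2)} $t$ is $\gamma(t')$, with the same lists, followed by outputs whose
subjects are not in $\gamma(Z)$.

\Item{(M3)} $c'=(n+1,\ X\cup\gamma(Z)\cup\nm(t),\ \gamma^{-1})$.

\smallskip
A {\em guard} $c=(n,X,s,K)$, with $s$ pure and $s,K$ of level $n$, is the operator
$c(P)=s.P,K$. It has two kinds of rules. If $\ol{s}$ is an input of $t$ preceded
only by inputs, then $c\act{t/t}c'$, where $c'$ is the identity mask of level
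$n+1$ on $X\cup\nm(t)$. If $t$ has only inputs and its listing $V$ is empty on $s$,
then $c\act{t}V(K)$.

\begin{proposition}\label{prop-rules}
Let $c$ be a mask or a guard, and let $\fn(P)\subseteq X$. Then $c(P)\act{t'}R$ if and
only if, up to $\equiv$, either there is a rule $c\act{t'}R$, or there are a rule
$c\act{t/t'}c'$ and a transition $P\act{t}P'$ with $R=c'(P')$.
\end{proposition}
\Proof
Let $c$ be a mask. The first steps of a run of $c(P)$ for $t'$ allocate names for
$H$. Delete these steps and rename the run injectively as follows. The names
allocated for $H$ go back to $H$. The names of $\mathit{ran}(\beta)$ are renamed by
$\beta^{-1}$, and the other old names of $t'$ are moved to old names outside $X$. This
defines $\gamma$ on $Z$ and gives a computation of $P$.

In its final store, some private names may be reachable from names of
$H\setminus\gamma(Z)$. Rename them to unused new names. Then append, as outputs and in
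order of reachability, the unlisted events whose subject is not private. We
obtain a run of $P$ for a trace $t$ satisfying $(M2)$. The names that $c'$ hides are
exactly those that were private in the given run and are no longer private.
Hence $R\equiv c'(P')$.

Conversely, take a rule and a run of $P$ for $t$. Let $H'$ be the set hidden by
$c'$. The program $P$ can emit only names that it contains, receives, or
allocates, and all inputs of $t$ lie in $\gamma(t')$. So each name of $H'$ is in $H$ or
is owned by $t$. Rename $\gamma(Z)$ by $\gamma^{-1}$ and $H'$ to unused private names.
Delete the appended checkpoints, and begin with the allocations for $H$. By $(M1)$,
every allocated name is now private or owned by $t'$. By $(M2)$, the events with
non-private subject are those of $t'$. This is a run of $c(P)$ for $t'$ with
residual $c'(P')$.

Let $c$ be a guard. If $\ol{s}$ does not occur in $t'$, the thread never moves. All
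events are then inputs and the residual is $V(K)$. If $\ol{s}$ occurs, the thread
must read it before suspension. The checkpoints before this reading are inputs
and include $\ol{s}$, and deleting the reading leaves a run of $P$ for $t'$.
Conversely, in a run of $P$ we can move the initial inputs, up to $\ol{s}$, to the
beginning and insert the reading after them. \qed

\begin{proposition}[static contexts]\label{prop-cxt}
From a mask or guard $c$ of level $n$ one can compute a static SCCS context $C_c$
such that $C_c[h(n,P)]\sim h(n,c(P))$ whenever $\fn(P)\subseteq X$.
\end{proposition}
\Proof
Take two more particles $a',b'$. For $x,y\in D$, let $x/y$ be the product of $y$ and
the inverse of the primed copy of $x$. We define an r.e.\ transition system whose
states $\xi$ are the operators $c$ and the states $p$ of section \ref{sec-alg}:

\Item{\bullet} $c\act{x/y}c'$ if there is a rule $c\act{t/t'}c'$ with
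$\phi(x)=\ell_t$ and $t'$ fitting $\phi(y)$.

\Item{\bullet} $c\act{x/y}p$ if $\phi(x)=\bot$ and either $\phi(y)=\bot$, or there is a rule
$c\act{t'}R$ with $t'$ fitting $\phi(y)$ and $p=(n+1,R)$.

\Item{\bullet} $p\act{x/y}p'$ if $\phi(x)=\bot$ and $p\act{\phi(y)}p'$.

\smallskip\noindent
Let $\Theta_\xi$ be the term that proposition \ref{prop-def} gives for $\xi$, and set
\[
C_\xi[E]=(E[a'/a,b'/b]\times\Theta_\xi)\backslash a'\backslash b' .
\]
This term performs $y$ exactly when, for some $x$, $E$ performs $x$ and $\Theta_\xi$
performs $x/y$. Consider the pairs
\[
(\,C_c[h(n,P)],\ h(n,c(P))\,)\qquad\mbox{and}\qquad(\,C_p[h(q)],\ h(p)\,),
\]
where $\fn(P)\subseteq X$ and $p,q$ are arbitrary. They form a bisimulation up to $\sim$.
For the second kind of pair, $h(q)$ can always supply an $x$ with $\phi(x)=\bot$, and
it then moves to some $h(q')$. For the first kind, the moves with $\phi(y)=\bot$ lead
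on both sides to all states $p$, giving pairs of the second kind. The other moves
correspond by propositions \ref{prop-canon} and \ref{prop-rules} and the
surjectivity of $\phi$. \qed

\subsection{Testing a trace}
\begin{proposition}[characterisation of $\simeq$]\label{prop-char}
For programs of level $n$, $P\simeq Q$ if and only if $(n,P)\sim(n,Q)$.
\end{proposition}
\Proof
\Item{(\Leftarrow)} By theorem \ref{thm-univ} and proposition \ref{prop-cxt},
bisimilarity of states is preserved by parallel composition and by name
generation. We show that the pairs $(\sigma P,\sigma Q)$, where $(n,P)\sim(n,Q)$ for some
$n$ and $\sigma$ is a permutation of names, form an instant bisimulation. We are free
to change $\sigma$ outside $\fn(P)\cup\fn(Q)$. For $(I2)$, we choose it so that
$\sigma^{-1}R$, or $\sigma^{-1}s$, has level $n$. For $(I1)$, we choose it so that the names
$\sigma^{-1}\vc{u}$ are new. The instant is then given by a trace without inputs, and
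proposition \ref{prop-canon} provides the matching instant.

\Item{(\Rightarrow)} It suffices to show that $P\simeq Q$ and $P\act{t}P'$ imply
$Q\act{t}Q'$ for some $Q'\simeq P'$. Let $t$ have listing $V$, events $e_1,\ldots,e_m$,
and owned names $\vc{u}=u_1,\ldots,u_k$. Choose distinct signals
$\omega,o_1,\ldots,o_k$ not occurring in $P,Q,t$. We define a tester $T_1$, in which the
$u_i$ are bound variables, by
\[
\begin{array}{ll}
T_j=e_j\mid T_{j+1} &\mbox{if $e_j$ is an input},\\
T_j=s(x).\mathit{Match}(x,v,T_{j+1}) &\mbox{if $e_j$ is an output $\ol{s}v$},\\
T_{m+1}=\ol{\omega}\mid\ol{o_1}u_1\mid\cdots\mid\ol{o_k}u_k .
\end{array}
\]
The program $\mathit{Match}(x,v,T)$ matches $x$ against the shape of $v$. It binds each
owned name at its first occurrence in $t$, and checks every other occurrence of a
name by an equality test. It continues as $T$ on success and as $0$ otherwise.
Since $t$ is well formed, each owned name is bound before it is used.

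Let $V^+$ be $V$ extended with the events of $T_{m+1}$. Running $T_j$ at the $j$-th
checkpoint gives $P\mid T_1\inst{\nu\vc{u}\,V^+}P'$. So
$Q\mid T_1\inst{\nu\vc{u}\,V^+}Q'$ for some $Q'\simeq P'$.

Only the tester knows $\omega$ and the $o_i$. In this last instant it therefore
reached $T_{m+1}$ and bound its variables to $\vc{u}$, in the right order. It
allocates nothing, so $Q$ allocated these names. The events of $t$ are distinct, so
the outputs read by the tester were emitted by $Q$. Erase the steps of the tester,
put the $j$-th checkpoint at the moment when $T_{j+1}$ is reached, and rename the
other allocated names into $N_\infty$. The tester leaves no residual, so we obtain
$Q\act{t}Q'$. \qed

\noindent{\sc Proof of theorem \ref{thm-main}}.
Choose bound signal names in $N_0$. Translate parallel composition by $\times$.
Translate name generation and the present statement on a pure signal by the
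contexts $C_c$, with $X=\fn(P)\cup\{s\}$. In all other cases put $\sem{P}_n=h(n,P)$. By
theorem \ref{thm-univ}(2) and proposition \ref{prop-cxt}, $\sem{P}_n\sim h(n,P)$ for
every $P$. Property (1) holds by construction. Property (2) follows from theorem
\ref{thm-univ}(3) and proposition \ref{prop-char}. Finally, let $x_t$ be the first
element in an enumeration of $D$ with $\phi(x_t)=\ell_t$. The label $\ell_t$ determines
$t$, so $t\mapsto x_t$ is injective. Property (3) follows from theorem
\ref{thm-univ}(1) and proposition \ref{prop-canon}. \qed

\begin{remark}\label{rmk-filter}
In the proof of proposition \ref{prop-cxt}, take for $\Theta$ a single state with
the loops $x_t/x_t$. The resulting context turns $\sem{P}_n$ into a term whose
transitions are exactly the trace transitions of $P$, up to $\sim$ and the coding
$t\mapsto x_t$.
\end{remark}

\section{Two obstructions}\label{sec-sep}
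Both negative results come from a mismatch between idempotents and inverses.
The first is the simpler one.

\medskip\noindent{\sc Proof of theorem \ref{thm-guarded}}.
Let $E=\sem{\ol{s}}$, so that $E\times E\sim E$. For each $k$, the action sequences of
length $k$ of $E$ form a finite set, because $E$ is guarded. This set is closed under
pointwise product. A power of a free abelian group has no element of finite order
but its unit, so the set contains at most the sequence $1\cdots1$. Two prefix closed
sets of such sequences are comparable by inclusion. \qed

For the second we show that tests determine histories, except for the last
instant, and that most components of a large system can be duplicated without
being noticed.

\begin{proposition}[monitoring]\label{prop-monitor}
Let $P\doteq Q$ be programs of level $0$. If $P$ has the history $t_1\cdots t_{k+1}$ then
$Q$ has the history $t_1\cdots t_k$.
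\end{proposition}
\Proof
Let $X$ consist of $\fn(P)$, $\fn(Q)$, and the names of the history that no $t_j$ owns.
We build a monitor $R$. In instant $j$ it runs the tester for $t_j$ from proposition
\ref{prop-char}, with two changes. First, it checks that each name it binds
differs from the names in $X$ and from all names bound before. Second, if $j\leq k$,
it replaces $T_{m+1}$ by a pause whose continuation receives $!s$ for every $s$ that
is in $X$ or bound so far. At the start of instant $j+1$ it compares these lists with
the listing of $t_j$, before going on. In instant $k+1$ the program $T_{m+1}$ is just
$\ol{\omega}$, for a fresh $\omega$. If a test fails or an expected signal is absent, the
monitor becomes $0$.

The program $P\mid R$ passes on $\omega$, and so $Q\mid R$ does. In such a computation all
checks of the first $k$ instants succeed. The bound names are distinct and outside
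$X$, so they were allocated by $Q$ or its residuals, and we may rename them to the
owned names. In instant $j\leq k$, the lists on the signals known to the monitor are
exactly those of $t_j$. They contain only names known to the monitor, so all other
allocated names can be taken private. Erasing the monitor as in proposition
\ref{prop-char} gives runs for $t_1,\ldots,t_k$ in succession. \qed

\begin{proposition}[cloning]\label{prop-clone}
Suppose that $P_1\mid\cdots\mid P_r$ has a history whose traces own $N$ names in total.
Then for all but at most $N$ indices $i$, the program $P_1\mid\cdots\mid P_r\mid P_i$ has
the same history.
\end{proposition}
\Proof
Let $t_1\cdots t_k$ be the history. By proposition \ref{prop-canon} and repeated use
of $(A3)$, each $P_i$ has successive transitions with labels
$\ell_{1i},\ldots,\ell_{ki}$ such that $\ell_{t_j}\leq\ell_{j1}\cdots\ell_{jr}$ for every $j$. A name
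promised by one of these factors is owned by $t_j$ and is promised by no other
factor. So for all but at most $N$ indices $i$, none of the labels $\ell_{ji}$ promises
a name. For such an $i$ we have $\ell_{ji}\ell_{ji}=\ell_{ji}$, by proposition
\ref{prop-alg}. A second copy of $P_i$ can therefore repeat the transitions of the
first without changing the products. We conclude by $(A2)$, $(A1)$, and proposition
\ref{prop-canon}. \qed

\noindent{\sc Proof of theorem \ref{thm-sep}}.
Let $Y'=a^{-1}:Y'$, $U=\sem{Y}$, and $W=\sem{Y'}$. Write $U^n$ for the parallel
composition of $n$ copies of $U$. The product of $n$ copies of $Y$ and $n$ copies of $Y'$
is bisimilar to $\one$, and with one more copy of $Y$ it is bisimilar to $Y$. So for
every $n\geq1$,
\[
U^n\mid W^n\mid R\ \doteq\ \sem{\one}\mid R,\qquad
U^{n+1}\mid W^n\mid R\ \doteq\ \sem{Y}\mid R .
\]
Fix $t_1\cdots t_{k+2}$, and take $n$ larger than the total number of names these traces
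own.

Suppose this is a history of $\sem{\one}\mid R$. By proposition \ref{prop-monitor},
$U^n\mid W^n\mid R$ has the history $t_1\cdots t_{k+1}$. By proposition \ref{prop-clone} we
can duplicate some copy of $U$, so $U^{n+1}\mid W^n\mid R$ has this history too. By
proposition \ref{prop-monitor} again, $\sem{Y}\mid R$ has the history $t_1\cdots t_k$.

Suppose it is a history of $\sem{Y}\mid R$. We pass in the same way to
$U^{n+1}\mid W^n\mid R$, duplicate a copy of $W$, and use
$U^{n+1}\mid W^{n+1}\mid R\doteq\sem{\one}\mid R$. \qed

\section{From SCCS to signals}\label{sec-back}
It remains to prove theorem \ref{thm-back}. A term will report its action on a
signal, and each static operator will combine the reports of its arguments. An
impossible transition becomes a computation that never suspends. Such a program
stops time for the whole system, as $\vc{0}$ does in a product.

Fix an effective coding $\ulcorner\alpha\urcorner$ of actions by unary numerals, which are
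lists over $*$. Tail recursion and pattern matching simulate counter machines. So
any total computable function on codes can be evaluated deterministically within
an instant. We define
\[
\begin{array}{lcl}
\tr{\vc{0}}_s &=& \Omega\\
\tr{\alpha:E}_s &=& \ol{s}\ulcorner\alpha\urcorner\mid\pause.A_E(s),
   \quad\mbox{where }A_E(s)=\tr{E}_s\\
\tr{X}_s &=& B_X(s),\quad\mbox{where $B_X(s)=\tr{E}_s$ for the equation $X=E$}\\
\tr{E+F}_s &=& \tr{E}_s\oplus\tr{F}_s\\
\tr{E\times F}_s &=& \nu s_1,s_2\,(\tr{E}_{s_1}\mid\tr{F}_{s_2}\mid M_\times(s_1,s_2,s))\\
\tr{E\backslash a}_s &=& \nu s_1\,(\tr{E}_{s_1}\mid M_a(s_1,s))\\
\tr{E[f]}_s &=& \nu s_1\,(\tr{E}_{s_1}\mid M_f(s_1,s)).
\end{array}
\]
The thread $M_\times$ reads a code on $s_1$ and one on $s_2$, emits the code of the
product on $s$, pauses, and restarts. The thread $M_f$ does the same with one argument
and the function $f$. The thread $M_a$ reads $\ulcorner\alpha\urcorner$. If $a$ has exponent
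zero in $\alpha$, it emits this code on $s$, pauses, and restarts. Otherwise it becomes
$\Omega$.

\medskip\noindent{\sc Proof of theorem \ref{thm-back}}.
\Item{(1)} Unfolding a call that is not under a prefix or a matching does not change
the transitions of a program. By induction on its derivation, a transition
$E\act{\alpha}E'$ yields an instant as stated: run the translations of the premises to
suspension, and then the thread $M$, if there is one.

For the converse we use induction on the number of steps of a computation of
$\tr{E}_s$ that reaches suspension. The program $\Omega$ has no such computation, and
the case of a prefix is immediate. For a constant or a sum, the computation
contains a shorter one for the definition or for the chosen summand. For a static
operator, note that no translation reads or dereferences its free signal. So the
steps of each argument form by themselves a shorter computation reaching
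suspension. By induction, each argument emits exactly one code, that of one of its
transitions. The thread $M$ must read these codes. It suspends only if the
corresponding SCCS rule applies, and then it emits the action of the conclusion. The
residual is the same context around the residuals of the arguments.

\Item{(2)} Since $\tr{E}_s$ ignores its inputs, (1) determines all its traces. It
performs $t$, with residual $\tr{E'}_s$ up to unfolding, exactly when there is a
transition $E\act{\alpha}E'$ such that $\ol{s}\ulcorner\alpha\urcorner$ is an event of $t$ and all
other events of $t$ are inputs. So $E\sim F$ implies that the translations are bisimilar
at every level, and $\tr{E}_s\simeq\tr{F}_s$ by proposition \ref{prop-char}. Conversely,
by (1) and $(I1)$, the pairs $(E,F)$ with $\tr{E}_s\simeq\tr{F}_s$ form a strong
bisimulation. \qed

\section{Conclusion}
When programs are observed once per instant, SCCS/Meije and the $\spi$-calculus can
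each be represented in the other with full abstraction and without changing the
time scale. They differ in their parallel compositions. The product can express
broadcast with causality and name generation, provided unguarded recursion is
available. Signals cannot express the cancellation of an action by its inverse,
because a component that discloses no new name can be copied without effect.

Theorem \ref{thm-main} is a result on expressive power. It translates individual
threads through an enumeration of their behaviour, and is not meant as a
compilation method. We have not treated the instantaneous reaction to absence of
full {\sc Esterel}, and the two positive translations are fully abstract for $\simeq$
rather than for $\approx_C$.

\begin{thebibliography}{99}
\small

\bibitem{AK76} J.~Ad\'amek and V.~Koubek. On representations of ordered commutative
semigroups. {\em Colloquia Math. Soc. J. Bolyai} 20:15--31, 1976.

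\bibitem{Amadio07} R.~Amadio. A synchronous $\pi$-calculus. {\em Information and
Computation} 205(9):1470--1490, 2007. arXiv:cs/0606019.

\bibitem{AD07} R.~Amadio and M.~Dogguy. Determinacy in a synchronous $\pi$-calculus.
arXiv:0707.0556, 2007.

\bibitem{AB84} D.~Austry and G.~Boudol. Alg\`ebre de processus et synchronisation.
{\em Theoretical Computer Science} 30:91--131, 1984.

\bibitem{BG92} G.~Berry and G.~Gonthier. The Esterel synchronous programming
language: design, semantics, implementation. {\em Science of Computer Programming}
19(2):87--152, 1992.

\bibitem{BP91} F.~de Boer and C.~Palamidessi. A fully abstract model for concurrent
constraint programming. In {\em Proc. TAPSOFT}, LNCS 493, 1991.

\bibitem{BS96} F.~Boussinot and R.~de Simone. The SL synchronous language. {\em IEEE
Transactions on Software Engineering} 22(4):256--266, 1996.

\bibitem{DSZ10} G.~Delzanno, A.~Sangnier, and G.~Zavattaro. Parameterized
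verification of ad hoc networks. In {\em Proc. CONCUR}, LNCS 6269, 2010.

\bibitem{Dunn70} J.~M. Dunn. Algebraic completeness results for R-mingle and its
extensions. {\em Journal of Symbolic Logic} 35:1--13, 1970.

\bibitem{EM99} C.~Ene and T.~Muntean. Expressiveness of point-to-point versus
broadcast communications. In {\em Proc. FCT}, LNCS 1684, 1999.

\bibitem{Gorla10} D.~Gorla. Towards a unified approach to encodability and
separation results for process calculi. {\em Information and Computation}
208(9):1031--1053, 2010.

\bibitem{GN16} D.~Gorla and U.~Nestmann. Full abstraction for expressiveness:
history, myths and facts. {\em Mathematical Structures in Computer Science} 26(4),
2016.

\bibitem{Holmer93} U.~Holmer. Interpreting broadcast communication in SCCS. In {\em
Proc. CONCUR}, LNCS 715, 1993.

\bibitem{LM24} L.~Liquori and M.~Mendler. Strong priority and determinacy in timed
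CCS. arXiv:2403.04618, 2024.

\bibitem{LMS26} L.~Liquori, M.~Mendler, and C.~Stolze. Determinacy with priorities
up to clocks. arXiv:2604.06879, 2026.

\bibitem{Milner83} R.~Milner. Calculi for synchrony and asynchrony. {\em Theoretical
Computer Science} 25:267--310, 1983.

\bibitem{Minsky67} M.~Minsky. {\em Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{deSimone85} R.~de Simone. Higher-level synchronising devices in
Meije-SCCS. {\em Theoretical Computer Science} 37:245--267, 1985.

\bibitem{Trnkova75} V.~Trnkov\'a. On a representation of commutative semigroups.
{\em Semigroup Forum} 10:203--214, 1975.

\bibitem{Winskel84} G.~Winskel. Synchronization trees. {\em Theoretical Computer
Science} 34:33--82, 1984.

\end{thebibliography}

\end{document}
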